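# An Elementary Construction of Sparse Digraphs with Large Girth and High Guessing Number

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gadouleau and Riis proved that strong regular digraphs of any prescribed girth, with degree growing as slowly as desired, can have a linear guessing number asymptotic to their number of vertices. We give a simpler proof of this theorem, in full and over every alphabet. The main step takes $q$ copies of a digraph and requires their configurations to sum to zero. This raises the girth by one and costs one copy out of $q$. We repeat the step, starting from a clique, and then add edges by a single rule which makes the result sparse, strong, and regular. The proof uses no matrices, ranks, or tensor products, and no outside result.

## I. INTRODUCTION

In network coding [1], the intermediate nodes of a network may combine the messages they forward. Riis [2] showed that whether all demands can be met is decided by the guessing number of an associated digraph. Short cycles in this digraph correspond to short routes from sources to their sinks, so it is natural to ask how large the guessing number can be when short cycles are forbidden.

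The guessing number comes from a game. Each vertex holds one of $s$ symbols and must guess it from the symbols of its in-neighbors. The guessing number is the logarithm, in base $s$, of the largest number of configurations on which one strategy makes all guesses correct. On the clique $K_q$, for example, the players can bet that the symbols sum to zero. They then win on $s^{q-1}$ configurations and lose only one symbol out of $q$.

Gadouleau and Riis [3, Theorem 3] showed that the fraction lost can tend to zero even for very sparse digraphs of any given girth. This is the culminating result of their paper, and we take it as the main theorem. Their other two theorems, which restate the guessing number as an independence number and list properties of digraphs built from cyclic codes, are not considered here.

The proof in [3] has three ingredients. It first uses a formula expressing the linear guessing number through a minimum rank. It then applies the multiplicativity of rank under Kronecker products to the strong powers $C_l^k$ of a directed cycle. Finally, it finds a Hamilton cycle in $C_l^k$ and threads it through many copies of that digraph, leaving the girth of the outcome for the reader to check. The same powers reappear in [4], and we know of no other proof of the theorem.

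That argument begins with the right girth and reduces the loss. We begin with the clique, whose loss is already small, and raise the girth. This takes two operations.

- The *stack* raises the girth by one. Its strategy is again that of the clique: a player reads some terms of a zero sum, works out the others, and subtracts. This replaces the rank formula and the Kronecker products. Girth $l$ is reached after $l-2$ steps, however small the desired loss.
- The *ring* links copies of a digraph along its missing edges. It requires no regularity, connectivity, or Hamilton cycle in that digraph.

We now describe the closest related work. For girth at least three, the problem of making the loss small is that of finding fooling-set matrices of low rank [5], [6]. The construction of Shigeta and Amano [7] for this problem is the nearest in spirit to the stack, as it also orders a coordinate of a grid in two opposite ways. These works only exclude cycles of length two. The high-rate storage codes of [8], [9] live on triangle-free undirected graphs, which have girth two as digraphs. Two of our ingredients are classical. The winning configurations we use form Elias's iterated product of parity-check codes [10], and the ring is a voltage lift [11] of the complete digraph with loops. What we have not found elsewhere is the stack, which decodes each symbol of the product code without creating short cycles.

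Section II fixes the notation, and Section III contains the whole proof. Section IV gives two by-products, on solvability and on the speed of convergence. Section V concludes with open problems.

## II. PRELIMINARIES

### A. Digraphs

All digraphs $D=(V,E)$ are finite, without loops or repeated edges. We write $N_-(v)=\{u:(u,v)\in E\}$. Walks and cycles are directed, and two opposite edges form a cycle of length two. The *girth* is the length of a shortest cycle. A closed walk of positive length contains a cycle, so its length is at least the girth. A digraph is *strong* if every vertex can be reached from every other. It is *regular of degree* $d$ if all in-degrees and out-degrees equal $d$.

### B. Protocols and guessing numbers

For $s\ge2$, let $[s]$ be the ring of integers modulo $s$, or the field $\mathrm{GF}(s)$ when $s$ is a prime power. A *configuration* is an element of $[s]^V$. A *protocol* on $D$ is a map $\mathcal P:[s]^V\to[s]^V$ such that $\mathcal P(x)_v$ depends only on the symbols $x_u$ with $u\in N_-(v)$. It is *linear* if each $\mathcal P(x)_v$ is a linear combination of these symbols. In that case $\mathrm{Fix}(\mathcal P)=\{x:\mathcal P(x)=x\}$ is closed under addition and negation. The *linear guessing number* is

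$$g_{\mathrm{linear}}(D,s)=\max_{\mathcal P\text{ linear}}\log_s|\mathrm{Fix}(\mathcal P)|\le |V|.$$

Over a field, this is the largest dimension of $\mathrm{Fix}(\mathcal P)$. The *guessing number* $g(D,s)$ is the same maximum over all protocols.

On the clique $K_q$, the protocol $\mathcal P(x)_v=-\sum_{u\ne v}x_u$ fixes every configuration with sum zero. Hence

$$g_{\mathrm{linear}}(K_q,s)\ge q-1. \tag{1}$$

## III. A CONSTRUCTION OF DIGRAPHS BASED ON ZERO SUMS

### A. Raising the girth

We place $q$ copies of the vertex set of a digraph one above the other. Each player sees its own copies below it and the copies of its in-neighbors above it.

*Definition 1 (Stack):* For a digraph $H=(V,E)$, the *stack* $S_q(H)$ has vertex set $V\times\{1,\dots,q\}$. The second coordinate is called the *level*. The edges are

- the *upward* edges $(v,i)\to(v,j)$, for $v\in V$ and $i<j$;
- the *downward* edges $(u,i)\to(v,j)$, for $(u,v)\in E$ and $i>j$.

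*Proposition 1:* If $H$ has girth $\gamma<q$, then $S_q(H)$ has the following properties.

1) Its girth is $\gamma+1$.
2) $g_{\mathrm{linear}}(S_q(H),s)\ge(q-1)\,g_{\mathrm{linear}}(H,s)$ for all $s\ge2$.

*Proof:* Every edge changes the level, so a cycle has edges of both kinds. Upward edges do not change the first coordinate, so the downward edges of the cycle trace a closed walk in $H$. The cycle therefore has at least $\gamma$ downward edges and at least one upward edge. Conversely, a cycle $v_0,v_1,\dots,v_\gamma=v_0$ of $H$ gives the cycle

$$(v_0,\gamma+1)\to(v_1,\gamma)\to\dots\to(v_\gamma,1)\to(v_0,\gamma+1)$$

of length $\gamma+1$. This proves Property 1).

Let $\mathcal P$ be an optimal linear protocol on $H$. Write a configuration of the stack level by level as $x=(x^1,\dots,x^q)$, and define

$$\mathcal Q(x)_{(v,j)}=-\sum_{i<j}x^i_v-\sum_{i>j}\mathcal P(x^i)_v. \tag{2}$$

The first sum is read along upward edges and the second along downward edges, so $\mathcal Q$ is a linear protocol on $S_q(H)$. Choose $x^1,\dots,x^{q-1}\in\mathrm{Fix}(\mathcal P)$ freely and put $x^q=-(x^1+\dots+x^{q-1})$, which also lies in $\mathrm{Fix}(\mathcal P)$. Then (2) equals $-\sum_{i\ne j}x^i_v=x^j_v$. Thus $\mathcal Q$ fixes at least $|\mathrm{Fix}(\mathcal P)|^{q-1}$ configurations, which proves Property 2). ∎

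*Example 1:* The players of $S_q(K_q)$ fill a $q\times q$ array and bet that every row and every column sums to zero. A player sees the entries below it in its column. It also sees each higher row except for the entry in its own column, which it deduces from the row sum. The column sum then gives its own symbol. No two players see each other, and they all guess correctly on $s^{(q-1)^2}$ arrays.

### B. Making a digraph sparse, strong, and regular

We next arrange copies of a digraph in a circle. Each edge missing from a copy, loops included, is sent to the next copy.

*Definition 2 (Ring):* For a digraph $H=(V,E)$ and $m\ge2$, the *ring* $R_m(H)$ has vertex set $V\times\mathbb Z_m$. For all $u,v\in V$, possibly equal, and all $t\in\mathbb Z_m$, it has the edge

$$(u,t)\to\begin{cases}(v,t)&\text{if }(u,v)\in E,\\ (v,t+1)&\text{otherwise.}\end{cases}$$

*Proposition 2:* If $H$ has girth $\gamma\le m$, then $R_m(H)$ has the following properties.

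1) It is regular of degree $|V|$ and strong.
2) Its girth is $\gamma$.
3) $g_{\mathrm{linear}}(R_m(H),s)\ge m\,g_{\mathrm{linear}}(H,s)$ for all $s\ge2$.

*Proof:* For each $v\in V$, every vertex of the ring sends exactly one edge to the set $\{v\}\times\mathbb Z_m$ and receives exactly one edge from it. Since $(v,v)\notin E$, this set induces a cycle. Property 1) follows.

Each set $V\times\{t\}$ induces a copy of $H$. A cycle which leaves a copy must visit all $m\ge\gamma$ copies, which gives Property 2). Playing an optimal linear protocol separately in each copy gives Property 3). ∎

### C. The main theorem

*Theorem 1 (Gadouleau and Riis [3, Theorem 3]):* Let $l\ge3$, and let $f(n)$ tend to infinity with $n$. There are strong digraphs $D_1,D_2,\dots$ of girth $l$, on $n_1<n_2<\cdots$ vertices, such that each $D_k$ is regular of degree $d_k\le f(n_k)$ and

$$\lim_{k\to\infty}\frac{g_{\mathrm{linear}}(D_k,s)}{n_k}=1\qquad\text{for every }s\ge2.$$

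*Proof:* Given $k\ge1$, let $q=l+k$ and define

$$H_2=K_q,\qquad H_{\gamma+1}=S_q(H_\gamma)\quad(2\le\gamma<l). \tag{3}$$

The digraph $H_l$ has $q^{l-1}$ vertices. By (1) and Proposition 1, it has girth $l$ and linear guessing number at least $(q-1)^{l-1}$ for every $s$.

Choose $m\ge l$ so large that $n_k=mq^{l-1}$ satisfies $f(n_k)\ge q^{l-1}$ and $n_k>n_{k-1}$, where $n_0=0$. By Proposition 2, $D_k=R_m(H_l)$ is strong, has girth $l$, is regular of degree $d_k=q^{l-1}\le f(n_k)$, and satisfies

$$1\ge\frac{g_{\mathrm{linear}}(D_k,s)}{n_k}\ge\left(1-\frac1{l+k}\right)^{l-1}.$$

The right-hand side tends to $1$. ∎

## IV. FURTHER PROPERTIES OF THE CONSTRUCTION

Nothing in this section is needed for Theorem 1. Throughout, $q\ge l\ge3$ and $H_l$ is given by (3). Its vertex set is $\{1,\dots,q\}^{l-1}$. We equip it with the protocol obtained from that of the clique by iterating (2). This protocol uses only additions and subtractions, and its formula does not depend on $s$.

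### A. Solvable network coding instances

The powers $C_l^k$ are used in [3] to produce solvable networks. The digraphs $H_l$ serve the same purpose.

*Proposition 3:* The set $F_l=\{1,\dots,q-1\}^{l-1}$ meets every cycle of $H_l$, and every assignment of symbols to $F_l$ extends to a unique fixed configuration. Moreover, $g(H_l,s)=g_{\mathrm{linear}}(H_l,s)=(q-1)^{l-1}$ for all $s\ge2$.

*Proof:* The set $F_2=\{1,\dots,q-1\}$ meets every cycle of $K_q$, and every assignment to it extends to a configuration with sum zero. We pass from $\gamma$ to $\gamma+1$ by induction. The downward edges of a cycle in $H_{\gamma+1}$ trace a closed walk in $H_\gamma$, so one of them ends at a vertex $(v,j)$ with $v\in F_\gamma$. As this edge is downward, $j<q$, and hence $(v,j)\in F_{\gamma+1}$. To extend an assignment on $F_{\gamma+1}$, extend it to a fixed configuration of $H_\gamma$ on each of the first $q-1$ levels, and choose the last level as in the proof of Proposition 1.

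Since $H_l-F_l$ is acyclic, a fixed configuration of any protocol can be recovered from its values on $F_l$ by computing the other values in topological order. This gives uniqueness and the upper bound $g(H_l,s)\le|F_l|$. ∎

In particular, the fixed configurations form a free module of rank $(q-1)^{l-1}$, even when $[s]$ is not a field.

Now split each vertex of $F_l$ into a source, which keeps its outgoing edges, and a sink, which keeps its incoming edges. The resulting network is acyclic, and by Proposition 3 the protocol delivers the symbol of each source to its sink. There are $(q-1)^{l-1}$ source-sink pairs and at most $(l-1)q^{l-2}$ intermediate nodes. Every path from a source to its own sink has length at least $l$. Taking disjoint copies makes the degrees as small as desired relative to the number of nodes.

### B. Speed of convergence

Call $1-g_{\mathrm{linear}}(D,s)/n$ the *loss* of a digraph $D$ on $n$ vertices. For $H_l$, where $n=q^{l-1}$, the loss is

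$$1-\left(1-\frac1q\right)^{l-1}\le(l-1)\,n^{-1/(l-1)}.$$

The strong regular digraph $R_l(H_l)$ obeys the same bound up to a factor $l^{1/(l-1)}<2$. By comparison, $C_l^k$ has $n=l^k$ vertices and loss $(1-1/l)^k$ [3, Example 11]. This equals $n^{-c}$ with

$$c=\log_l\frac{l}{l-1}<\frac1{(l-1)\ln l}.$$

The stacks therefore converge faster in terms of the number of vertices. In terms of the degree, the construction of [3] remains better. For fixed $l$ it reaches loss $\epsilon$ with degree of order $\epsilon^{-\ln2/\ln(l/(l-1))}$, whereas ours uses degree of order $\epsilon^{-(l-1)}$.

For $l=3$, our exponent $1/2$ is optimal over fields. Indeed, an $n\times n$ matrix $M$ over a field with nonzero diagonal and $M_{uv}M_{vu}=0$ for all $u\ne v$ has rank at least $\sqrt n$ [5, Theorem 1.4]. This applies to the matrix of $x\mapsto x-\mathcal P(x)$ for any linear protocol on a digraph of girth at least three. The exponent $1/2$ was already attained in [6], by matrices built from binomial coefficients.

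## V. CONCLUSION AND OPEN PROBLEMS

We have derived the theorem of Gadouleau and Riis from the zero-sum strategy on a clique. Each further zero-sum condition adds one to the girth and multiplies the proportion of free symbols by $1-1/q$.

The construction leaves two questions. The first is whether digraphs of girth $l\ge4$ can have loss $o(n^{-1/(l-1)})$. The second is to determine the least degree with which girth $l$ and loss $\epsilon$ can be achieved together.
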